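\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Continuous functions on hyperspaces and spaces of measures]{Isomorphic types of spaces of continuous functions on hyperspaces and on spaces of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cardinals $\kappa$ for which the theorem of Milutin and Pe{\l}czy\'nski extends from the Cantor cube $D^\kappa$ to its space of probability measures $P(D^\kappa)$ and to its hyperspace $\exp D^\kappa$. The Banach spaces $C(D^\kappa)$, $C(P(D^\kappa))$ and $C(\exp D^\kappa)$, which are isomorphic for $\omega\leq\kappa\leq\omega_1$, are pairwise non-isomorphic for every $\kappa\geq\omega_2$. They are nevertheless Lipschitz isomorphic for all infinite $\kappa$. More generally, if $K$ is any compact space of weight at least $\omega_2$, then $C(P(K))$ does not embed into $C(L)$ for any dyadic $L$. We also show that a Milutin space need not be almost Dugundji. All results are proved in ZFC.
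\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the isomorphic classification of the Banach spaces $C(K)$ for some classical nonmetrizable compact spaces $K$. The question is whether Milutin's theorem survives the passage from a Cantor cube to its space of probability measures or to its hyperspace. We show that it fails in both cases as soon as the weight reaches $\omega_2$, although the resulting Banach spaces all have the same Lipschitz structure.

We first fix the terminology. Compact spaces are Hausdorff, Banach spaces are real, and a Banach space \emph{embeds} into another one if it is linearly isomorphic to a subspace of it. We write $D=\{0,1\}$, $I=[0,1]$, $\NN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. For a compact space $K$, we denote by $B(K)$ the unit ball of $C(K)^*$ and by $P(K)\subset B(K)$ the set of Radon probability measures, both with the weak$^*$ topology. The \emph{hyperspace} $\exp K$ consists of the non-empty closed subsets of $K$ with the Vietoris topology, and $\exp_2K$ is its subspace of sets with at most two points. An operator between spaces of continuous functions is \emph{regular} if it is linear, positive and unital. A compact space $K$ is:

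\begin{itemize}
\item[(1)] \emph{dyadic}, if there is a continuous surjection $\varphi\colon D^\Gamma\to K$ for some set $\Gamma$;
\item[(2)] \emph{Milutin}, if $\varphi$ can be chosen so that some regular operator $u\colon C(D^\Gamma)\to C(K)$ satisfies $u(f\circ\varphi)=f$ for all $f\in C(K)$;
\item[(3)] \emph{Dugundji}, if for every compact $L\supset K$ there is a regular extension operator $C(K)\to C(L)$;
\item[(4)] \emph{almost Dugundji}, if for every compact $L\supset K$ there is a bounded linear extension operator $C(K)\to C(L)$;
\item[(5)] \emph{openly generated}, if it is the limit of a continuous $\sigma$-complete inverse system of metrizable compacta and open surjections.
\end{itemize}

Milutin \cite{Mil66} proved that $C(K)$ is isomorphic to $C(D^\omega)$ for every uncountable metrizable compact $K$. Pe{\l}czy\'nski \cite{Pel68} introduced the classes (2)--(4) in order to go beyond the metrizable case. He showed that $C(K)$ is isomorphic to $C(D^\kappa)$ when $K$ is the cube $I^\kappa$ or a compact group of infinite weight $\kappa$. Haydon \cite{Hay76} reached the same conclusion for Dugundji spaces of regular uncountable weight $\kappa$.

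The spaces $P(D^\kappa)$ and $\exp D^\kappa$ are the standard examples just outside the reach of these results. Both are openly generated and have weight $\kappa$. For $\omega\leq\kappa\leq\omega_1$ they are Dugundji: Sirota \cite{Sir68} proved that $\exp D^\kappa$ is then homeomorphic to $D^\kappa$, and Ditor and Haydon \cite{DH76} proved that $P(K)$ is an absolute retract exactly when $K$ is a Dugundji space of weight at most $\omega_1$. At $\omega_2$ the topology changes. The space $P(D^{\omega_2})$ is not an absolute retract, and Shapiro \cite{Sha76} showed that $\exp D^{\omega_2}$ is not dyadic. We refer to \cite{Shc76,Shc81,Fed91} for the theory that grew out of these facts. They leave open the linear question:

\begin{itemize}
\item[(A)] For $\kappa\geq\omega_2$, are $C(P(D^\kappa))$ and $C(\exp D^\kappa)$ isomorphic to $C(D^\kappa)$, or to each other?
\end{itemize}

The failure of dyadicity does not decide (A), because dyadicity is not an isomorphic invariant of $C(K)$. For instance, if $(z_n)$ is a dense sequence in $D^{\omega_1}$, then the subspace $K=(D^{\omega_1}\times\{\omega\})\cup\{(z_n,n)\colon n<\omega\}$ of $D^{\omega_1}\times[0,\omega]$ is a nonmetrizable compactification of a countable discrete space. Hence it is not dyadic \cite{EP63}, and yet $C(K)\simeq C(D^{\omega_1})\oplus c_0\simeq C(D^{\omega_1})$.

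A similar gap remains in Pe{\l}czy\'nski's problem of comparing averaging operators with extension operators. Every Dugundji space is Milutin \cite{Hay74}, and the converse holds in weight at most $\omega_1$ \cite{DH76}. Shchepin showed that $\exp_2D^{\omega_2}$ is Milutin but not Dugundji (see \cite{Shc76} and the account in \cite{BR15}). This excludes regular extension operators only, and so one is left with the question:

\begin{itemize}
\item[(B)] Is every Milutin space almost Dugundji?
\end{itemize}

We know of no earlier answer to either question, and we answer both in the negative. Section 2 contains the combinatorial tool common to the proofs. It shows that a family of functions in $C(D^\Gamma)$ indexed by $\omega_1\times\omega_2$ is described, on arbitrarily large finite rectangles, by one function of finitely many bits. In each application we rearrange these bits so as to produce a function of small norm with a large image.

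Sections 3 and 4 contain the main results. In section 3 we prove that if $K$ is an arbitrary compact space of weight at least $\omega_2$, then neither $C(P(K))$ nor $C(B(K))$ embeds into $C(L)$ for any dyadic $L$ (Theorem \ref{measures}). This is a linear strengthening of the weight restriction of Ditor and Haydon. In section 4 we prove that $C(\exp D^{\omega_2})$ does not embed even into any $C(P(D^\Gamma))$ (Theorem \ref{hyperspace}), which strengthens Shapiro's theorem.

In section 5 we answer (B) by showing that Shchepin's example is not almost Dugundji. Section 6 completes the answer to (A): the spaces $C(D^\kappa)$, $C(P(D^\kappa))$ and $C(\exp D^\kappa)$ are pairwise non-isomorphic for $\kappa\geq\omega_2$, while they are Lipschitz isomorphic for every infinite $\kappa$ (Theorem \ref{classification}).

\section{Doubly indexed families of functions on a Cantor cube}

Throughout this section $\Gamma$ is an arbitrary set. We combine the $\Delta$-system lemma with the classical counting argument for polarized partitions of $\omega_1\times\omega_2$ (see \cite{EHMR84} for this circle of ideas). Related combinatorics was used by Avil\'es and Marciszewski \cite{AM15} to estimate norms of extension operators.

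\begin{definition}
A set $E\subset\omega_1\times\omega_2$ is \emph{large} if its section $E^\beta=\{\alpha\colon(\alpha,\beta)\in E\}$ is uncountable for $\omega_2$ many $\beta$.
\end{definition}

\begin{lemma}
\label{colouring}
A function with countably many values on a large set is constant on a large subset.
\end{lemma}
\begin{proof}
On each uncountable section some value is taken uncountably often, and one value serves for $\omega_2$ many sections.
\end{proof}

A \emph{coordinate system of length $s\geq0$} on $E$ assigns to every $(\alpha,\beta)\in E$ a tuple $\gamma(\alpha,\beta)=(\gamma_p(\alpha,\beta))_{p\in[s]}$ of distinct elements of $\Gamma$. Given such a system and $z\in D^\Gamma$, we write
$$z[\alpha,\beta]=\big(z(\gamma_p(\alpha,\beta))\big)_{p\in[s]}\in D^s.$$

\begin{lemma}
\label{approximation}
Let $E$ be a large set with a coordinate system of length $s$, let $\Sigma$ be a finite set, and let $\varepsilon>0$. Suppose that $g^\sigma_{\alpha\beta}\in C(D^\Gamma)$ for $\sigma\in\Sigma$ and $(\alpha,\beta)\in E$. Then there are a large set $E'\subset E$, a coordinate system of length $s'\geq s$ on $E'$ whose first $s$ entries are the given ones, and functions $F^\sigma\colon D^{s'}\to\RR$ such that
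$$\big|g^\sigma_{\alpha\beta}(z)-F^\sigma(z[\alpha,\beta])\big|\leq\varepsilon\qquad\text{for all }\sigma\in\Sigma,\ (\alpha,\beta)\in E',\ z\in D^\Gamma.$$
\end{lemma}
\begin{proof}
The rational valued functions of finitely many coordinates are dense in $C(D^\Gamma)$. So for each single pair $(\alpha,\beta)$ we can prolong $\gamma(\alpha,\beta)$ to some length $s'$ and find rational valued functions $F^\sigma$ satisfying the estimate. There are countably many possibilities for $(s',(F^\sigma)_{\sigma\in\Sigma})$, and Lemma \ref{colouring} applies.
\end{proof}

\begin{definition}
Let $\gamma$ be a coordinate system of length $s$ on $E$, and let $U,V\subset[s]$. A finite rectangle $A\times B\subset E$ is a \emph{grid of type $(U,V)$} if, for all $\alpha,\alpha'\in A$, $\beta,\beta'\in B$ and $p,q\in[s]$, the equality $\gamma_p(\alpha,\beta)=\gamma_q(\alpha',\beta')$ holds exactly when
$$p=q,\qquad(p\notin U\text{ or }\alpha=\alpha'),\qquad\text{and}\qquad(p\notin V\text{ or }\beta=\beta').$$
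The elements of $A$ are the \emph{rows} of the grid, and those of $B$ are its \emph{columns}.
\end{definition}

A subrectangle of a grid is a grid of the same type.

\begin{lemma}
\label{grids}
For every coordinate system on a large set $E$ there is a type $(U,V)$ such that $E$ contains grids of this type with any prescribed finite numbers of rows and columns.
\end{lemma}
\begin{proof}
We use the $\Delta$-system lemma in the following form. Given uncountably many functions $u_\xi$ from a finite set $J$ into $\Gamma$, we can pass to an uncountable subfamily and find $R\subset J$ such that $u_\xi(j)$ is independent of $\xi$ for $j\in R$, while $u_\xi(j)\notin u_\eta(J)$ for $j\notin R$ and $\xi\neq\eta$.

For each $\beta$ with $E^\beta$ uncountable, apply this to the tuples $\gamma(\alpha,\beta)$, $\alpha\in E^\beta$. Since their entries are distinct, we obtain an uncountable set $A_\beta\subset E^\beta$ and $U_\beta\subset[s]$ such that, for $\alpha,\alpha'\in A_\beta$,
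\begin{equation}
\label{column}
\gamma_p(\alpha,\beta)=\gamma_q(\alpha',\beta)\iff p=q\text{ and }(p\notin U_\beta\text{ or }\alpha=\alpha').
\end{equation}

Fix $n\in\NN$ and choose a subset with $2^sn$ elements in each $A_\beta$. As $\omega_1$ has only $\omega_1$ finite subsets, there are $\omega_2$ many $\beta$ with the same chosen subset $A'$ and the same $U_\beta=U$. For these $\beta$, apply the $\Delta$-system lemma to the functions $(\alpha,p)\mapsto\gamma_p(\alpha,\beta)$ on $A'\times[s]$. Let $R\subset A'\times[s]$ be the resulting set, and let $B$ consist of $n$ indices of the resulting subfamily. There is $A\subset A'$ with $n$ elements such that $V=\{p\colon(\alpha,p)\notin R\}$ is the same for all $\alpha\in A$.

We check that $A\times B$ is a grid of type $(U,V)$. For $\beta=\beta'$ the required equivalence is \eqref{column}. Let $\beta\neq\beta'$. If $p\in V$ or $q\in V$, then both sides of the equivalence are false. If $p,q\notin V$, then $\gamma_q(\alpha',\beta')=\gamma_q(\alpha',\beta)$, and \eqref{column} applies again.

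Some type occurs for infinitely many $n$, and this type satisfies the conclusion.
\end{proof}

Once a type has been chosen by Lemma \ref{grids}, all grids are understood to be of this type. We then write each $t\in D^s$ as $t=(r,x,y,w)$, where the four components are the restrictions of $t$ to $[s]\setminus(U\cup V)$, $U\setminus V$, $V\setminus U$ and $U\cap V$ respectively. The definition of a grid lists all the coincidences among its coordinates, and so it gives the following statement directly.

\begin{lemma}
\label{gluing}
Let $A\times B$ be a grid. For every $z\in D^\Gamma$, the array $(z[\alpha,\beta])_{\alpha\in A,\beta\in B}$ has the form
$$z[\alpha,\beta]=(r,x_\alpha,y_\beta,w_{\alpha\beta}).$$
Conversely, every choice of $r$, $(x_\alpha)$, $(y_\beta)$ and $(w_{\alpha\beta})$ arises from some $z\in D^\Gamma$.
\end{lemma}

We will index the rows and the columns of a grid by convenient finite sets, and write these indices in place of the ordinals $\alpha$ and $\beta$.

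\section{Continuous functions on spaces of measures}

The goal of this section is the following result.

\begin{theorem}
\label{measures}
Let $K$ be a compact space of weight at least $\omega_2$. Then neither $C(P(K))$ nor $C(B(K))$ embeds into $C(L)$ for any dyadic compact space $L$.
\end{theorem}

We first isolate an obstruction to embedding into $C(D^\Gamma)$, and then find it in the spaces of measures. Here and in section 4, $\psi\colon\RR\to[0,1]$ is a fixed continuous function with $\psi(t)=1$ for $t\leq0$ and $\psi(t)=0$ for $t\geq1/5$.

\subsection{Continuous families of pseudometrics}

Let $X$ be a set consisting of distinct points $a_\alpha$ ($\alpha<\omega_1$) and $b_{\beta,\sigma}$ ($\beta<\omega_2$, $\sigma\in\NN$). For $A\subset\omega_1$ and $B\subset\omega_2$, put
$$X(A,B)=\{a_\alpha\colon\alpha\in A\}\cup\{b_{\beta,\sigma}\colon\beta\in B,\ \sigma\in\NN\}.$$
A pseudometric $d$ on $X$ \emph{realizes} a partition of a subset of $X$ if $d=0$ between points of the same class and $d\geq1$ between points of different classes.

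\begin{definition}
\label{rich}
A compact space $Z$ is \emph{rich} if there are pseudometrics $(d_\zeta)_{\zeta\in Z}$ on $X$ such that:
\begin{itemize}
\item[(i)] The function $\zeta\mapsto d_\zeta(a,b)$ is continuous for all $a,b\in X$.
\item[(ii)] For every $n$, any sets $A\subset\omega_1$ and $B\subset\omega_2$ with $2n$ elements have subsets $A'$ and $B'$ with $n$ elements such that every partition of a finite subset of $X(A',B')$ is realized by some $d_\zeta$.
\end{itemize}
\end{definition}

The model example is the compact space of all equivalence relations on $X$. There is no need to pass to subsets in (ii) for this example, nor for $P(D^{\omega_2})$. We allow it in order to treat $P(K)$ for arbitrary $K$.

\begin{theorem}
\label{obstruction}
If $Z$ is rich, then $C(Z)$ does not embed into $C(D^\Gamma)$ for any set $\Gamma$.
\end{theorem}

The proof uses $k$ levels of test functions. A test of level $m$ says that $a_\alpha$ is close to a specified member of a list of $N_m$ separated points. Each $N_m$ is chosen much larger than the number of bit patterns used to approximate the images of the earlier tests. The counting in Step 4 is a form of the standard lower bound for the index problem in one-way communication complexity (see \cite{KNR99}).

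\begin{proof}
For $N\in\NN$ and $\sigma\in[N]$, define a continuous function $Z\to[0,1]$ by
$$f^{N,\sigma}_{\alpha\beta}(\zeta)=\psi\big(d_\zeta(a_\alpha,b_{\beta,\sigma})\big)\prod_{1\leq\tau<\tau'\leq N}\psi\big(1-d_\zeta(b_{\beta,\tau},b_{\beta,\tau'})\big).$$
These functions have the following property.
\begin{itemize}
\item[$(*)$] Given $\zeta$, $(N,\sigma,\beta)$ and $(N',\beta')$, there is at most one $\tau\in[N']$ such that $f^{N,\sigma}_{\alpha\beta}(\zeta)f^{N',\tau}_{\alpha\beta'}(\zeta)>0$ for some $\alpha$.
\end{itemize}
Indeed, suppose that $\tau\neq\tau'$ both qualify, with witnesses $\alpha$ and $\alpha'$. Consecutive points of the chain $b_{\beta',\tau},\,a_\alpha,\,b_{\beta,\sigma},\,a_{\alpha'},\,b_{\beta',\tau'}$ are at $d_\zeta$-distance less than $1/5$, while its ends are at distance greater than $4/5$. This is impossible.

Assume that $T\colon C(Z)\to C(D^\Gamma)$ is linear and that $\|f\|\leq\|Tf\|\leq M\|f\|$ for all $f$. Fix an integer $k>4M$.

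\emph{Step 1: choice of the levels.} Start with $E_0=\omega_1\times\omega_2$ and the coordinate system of length $s_0=0$. For $m=1,\dots,k$ in turn, put
$$N_m=k^2\,2^{s_{m-1}}$$
and apply Lemma \ref{approximation} on $E_{m-1}$ to the functions $Tf^{N_m,\sigma}_{\alpha\beta}$, $\sigma\in[N_m]$, with $\varepsilon=1/4$. This gives a large set $E_m$, a coordinate system of length $s_m\geq s_{m-1}$, and functions $F^{m,\sigma}$ on $D^{s_m}$. We regard $F^{m,\sigma}$ as a function on $D^{s_k}$ which depends only on the first $s_m$ entries. Then
\begin{equation}
\label{model}
\big|Tf^{N_m,\sigma}_{\alpha\beta}(z)-F^{m,\sigma}(z[\alpha,\beta])\big|\leq1/4
\end{equation}
for all $m\in[k]$, $\sigma\in[N_m]$, $(\alpha,\beta)\in E_k$ and $z\in D^\Gamma$. Fix a type for $E_k$ by Lemma \ref{grids}.

\emph{Step 2: a function of norm $k$.} Let $n=N_k$, which is divisible by every $N_m$. Choose pairwise disjoint sets $J_1,\dots,J_k$ and bijections
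$$[n]\ni i\mapsto(j_m(i),\sigma_m(i))\in J_m\times[N_m],$$
and put $J=J_1\cup\dots\cup J_k$. By Lemma \ref{grids} and Definition \ref{rich}(ii), there is a grid $A'\times B'$, with rows indexed by $[n]$ and columns by $J$, such that all partitions of finite subsets of $X(A',B')$ are realized. Set
$$h=\frac1n\sum_{i=1}^n\sum_{m=1}^kf^{N_m,\sigma_m(i)}_{i,\,j_m(i)}.$$
The sets $\{a_i\}\cup\{b_{j_m(i),\sigma_m(i)}\colon m\in[k]\}$, $i\in[n]$, are pairwise disjoint. For $j\in J_m$, the points $b_{j,1},\dots,b_{j,N_m}$ belong to different ones among them. If $d_\zeta$ realizes this partition, then every test function occurring in $h$ equals $1$ at $\zeta$. Thus $\|h\|=k$.

Take $z\in D^\Gamma$ and a sign $\theta$ with $\theta\,Th(z)\geq k$. Write $z[i,j]=(r,x_i,y_j,w_{ij})$ as in Lemma \ref{gluing}, and put
$$c_m(i)=\theta F^{m,\sigma_m(i)}\big(r,x_i,y_{j_m(i)},w_{i,j_m(i)}\big).$$
By \eqref{model},
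\begin{equation}
\label{largevalue}
\frac1n\sum_{i=1}^n\sum_{m=1}^kc_m(i)\geq\frac{3k}4.
\end{equation}

\emph{Step 3: a second function with a large image.} Let $\mathcal Q_m$ be the partition of $[n]$ in which $i$ and $i'$ share a class when $x_i$ and $x_{i'}$ agree in all positions $p\leq s_m$. It has at most $2^{s_m}$ classes. Define a random tuple $\mathbf i=(i_0,i_1,\dots,i_k)$ as follows. The entry $i_0$ is uniform in $[n]$. Given $i_0$, the other entries are independent, and $i_m$ is uniform in the $\mathcal Q_m$-class of $i_0$. Then each $i_m$ is uniformly distributed in $[n]$.

Take a new grid, with rows indexed by the possible values of $\mathbf i$ and columns by $J$. From now on, the subscripts of the test functions refer to this grid. Set
$$h'=\EE\sum_{m=1}^kf^{N_m,\sigma_m(i_m)}_{\mathbf i,\,j_m(i_m)}.$$
For a fixed row $\mathbf i$, the columns $j_1(i_1),\dots,j_k(i_k)$ are distinct. Hence Lemma \ref{gluing} gives $z'\in D^\Gamma$ such that
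$$z'[\mathbf i,j_m(i_m)]=\big(r,x_{i_0},y_{j_m(i_m)},w_{i_m,j_m(i_m)}\big)\qquad\text{for all }\mathbf i\text{ and }m.$$
Since $x_{i_0}$ and $x_{i_m}$ agree in the positions $p\leq s_m$, the value of $\theta F^{m,\sigma_m(i_m)}$ at this point is $c_m(i_m)$. It follows from \eqref{model} and \eqref{largevalue} that
\begin{equation}
\label{lower}
\theta\,Th'(z')\geq\EE\sum_{m=1}^kc_m(i_m)-\frac k4\geq\frac k2.
\end{equation}

\emph{Step 4: the norm of $h'$.} Fix $\zeta\in Z$, and let $S_m$ be the event that $f^{N_m,\sigma_m(i_m)}_{\mathbf i,\,j_m(i_m)}(\zeta)>0$. Let $m<l$. By $(*)$, there is a function $\tau\colon[n]\times J_l\to[N_l]$ such that
$$\sigma_l(i_l)=\tau\big(i_m,j_l(i_l)\big)\qquad\text{on }S_m\cap S_l.$$
For a fixed $i\in[n]$, the event $\sigma_l(i_l)=\tau(i,j_l(i_l))$ has probability $1/N_l$, because $(j_l(i_l),\sigma_l(i_l))$ is uniform in $J_l\times[N_l]$. Since $i_m$ and $i_l$ are independent given $i_0$, we obtain
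\begin{align*}
\PP(S_m\cap S_l)&\leq\sum_{Q\in\mathcal Q_m}\frac1{|Q|}\sum_{i\in Q}\PP\Big(i_0\in Q,\ \sigma_l(i_l)=\tau\big(i,j_l(i_l)\big)\Big)\\
&\leq\frac{2^{s_m}}{N_l}\leq\frac1{k^2}.
\end{align*}
Every integer $t\geq0$ satisfies $t\leq1+\binom t2$. Applying this to the number of events $S_m$ that occur, we get
$$0\leq h'(\zeta)\leq\sum_{m=1}^k\PP(S_m)\leq1+\sum_{m<l}\PP(S_m\cap S_l)\leq2.$$
So $\|h'\|\leq2$, and \eqref{lower} gives $k/2\leq2M$. This contradicts the choice of $k$.
\end{proof}

\subsection{Pseudometrics defined by measures}

For $K=D^X$, the pseudometrics $d_\mu(a,b)=2\int|x(a)-x(b)|\,d\mu(x)$ show that $P(K)$ is rich. For a general $K$ we replace the coordinate functions by continuous approximations of independent random bits. The use of a free set for this purpose is known from the work of Argyros \cite{Arg82} and Plebanek \cite{Ple97} on measures of large Maharam type.

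\begin{proposition}
\label{measuresarerich}
Suppose that $\lambda\in P(K)$ and that $L_2(\lambda)$ has density at least $\omega_2$. Then $P(K)$ and $B(K)$ are rich.
\end{proposition}
\begin{proof}
By Maharam's theorem \cite{Mah42}, we may restrict $\lambda$ to a Borel set and normalize it so that its measure algebra is isomorphic, with preservation of measure, to that of the usual product measure $\nu$ on $D^\Theta$, where $|\Theta|\geq\omega_2$.

Let $\theta\in\Theta$ and $t\in\NN$. The sets $\{u\in D^\Theta\colon u(\theta)=e\}$, $e\in D$, correspond to two complementary Borel subsets of $K$. These contain compact sets $K^e_{\theta,t}$ with $\lambda(K^0_{\theta,t}\cup K^1_{\theta,t})\geq1-2^{-t}$. Represent this union by a Borel set $H_{\theta,t}\subset D^\Theta$ depending on countably many coordinates. Then $K^e_{\theta,t}$ is represented by $\{u\in H_{\theta,t}\colon u(\theta)=e\}$.

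Let $\Lambda_\theta\subset\Theta$ be a countable set of coordinates which determines $H_{\theta,t}$ for all $t$. The free set theorem states that a mapping from $\omega_2$ into its countable subsets has a free set of size $\omega_2$ (see \cite{EHMR84}). Thus there is $\Theta'\subset\Theta$ of size $\omega_2$ with $\Lambda_\theta\cap\Theta'\subset\{\theta\}$ for all $\theta\in\Theta'$. For $\theta\in\Theta'$, let $G_{\theta,t}$ be the set of those $u\in H_{\theta,t}$ that remain in $H_{\theta,t}$ when the coordinate $\theta$ is changed. This set does not depend on any coordinate in $\Theta'$, and $\nu(G_{\theta,t})\geq1-2^{1-t}$.

Assign distinct elements $\theta(a)\in\Theta'$ to the points $a\in X$, and put $t(a_\alpha)=5$ and $t(b_{\beta,\sigma})=\sigma+5$. Write $K^e_a$ and $G_a$ for the sets with indices $(\theta(a),t(a))$. Choose continuous functions $\pi_a\colon K\to I$ equal to $e$ on $K^e_a$. For $\mu\in B(K)$, define $d_\mu(a,a)=0$ and
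$$d_\mu(a,b)=2\Big(\int|\pi_a-\pi_b|\,d\mu+1-\mu(K)\Big)\qquad\text{for }a\neq b.$$
This is weak$^*$ continuous in $\mu$. We have $1-\mu(K)\geq2\|\mu^-\|$, so $d_\mu\geq0$. The same estimate gives the triangle inequality, because the function $|\pi_a-\pi_b|+|\pi_b-\pi_c|-|\pi_a-\pi_c|$ takes values in $[0,2]$.

It remains to check Definition \ref{rich}(ii) using only probability measures. Let $A\subset\omega_1$ and $B\subset\omega_2$ have $2n$ elements. The sets $G_{a_\alpha}$ and $G^\beta=\bigcap_\sigma G_{b_{\beta,\sigma}}$ all have measure at least $15/16$. By Markov's inequality, the points lying in at least $n$ of the sets $G_{a_\alpha}$, $\alpha\in A$, and in at least $n$ of the sets $G^\beta$, $\beta\in B$, form a set of measure at least $3/4$. So there are subsets $A'\subset A$ and $B'\subset B$ with $n$ elements such that $G=\bigcap\{G_a\colon a\in X(A',B')\}$ has positive measure.

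Let $Y\subset X(A',B')$ be finite and let $v\colon Y\to D$. As $G$ does not depend on the coordinates in $\Theta'$, the set $\{u\in G\colon u(\theta(a))=v(a)\text{ for all }a\in Y\}$ has positive measure. Hence there is a point $x_v\in\bigcap_{a\in Y}K_a^{v(a)}$, and $\pi_a(x_v)=v(a)$ for $a\in Y$. Given a partition of $Y$, let $\mu$ be the average of the Dirac measures at the points $x_v$, over all $v$ that are constant on its classes. Then $d_\mu$ equals $0$ within each class and $1$ between different classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
Let $Z$ be $P(K)$ or $B(K)$, and suppose that $C(Z)$ embeds into $C(L)$ with $L$ dyadic. Then $C(Z)$ embeds into some $C(D^\Gamma)$. So does $C(K)$, since it is isometric to the subspace of $C(Z)$ formed by the functions $\mu\mapsto\int f\,d\mu$.

By a theorem of Hagler \cite{Hag75}, every closed subspace of $C(D^\Gamma)$ of density $\omega_2$ contains an isomorphic copy of $\ell_1(\omega_2)$. The density of $C(K)$ is at least $\omega_2$, so $C(K)$ contains a family $(g_\xi)_{\xi<\omega_2}$ equivalent to the unit vector basis of $\ell_1(\omega_2)$. The inclusion of $\ell_1(\omega_2)$ into $\ell_2(\omega_2)$ is $2$-summing. By Pietsch's domination theorem \cite[Chapter 2]{DJT95}, there are $\lambda\in P(K)$ and $c>0$ such that
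$$\Big\|\sum t_\xi g_\xi\Big\|_{L_2(\lambda)}\geq c\Big(\sum t_\xi^2\Big)^{1/2}$$
for all finitely supported families of scalars $(t_\xi)$. In particular, $L_2(\lambda)$ has density at least $\omega_2$. By Proposition \ref{measuresarerich} the space $Z$ is rich, which contradicts Theorem \ref{obstruction}.
\end{proof}

\begin{remark}
A bounded linear extension operator is an embedding, and Tychonoff cubes are dyadic. Therefore, if $K$ has weight at least $\omega_2$, then $P(K)$ is neither dyadic nor almost Dugundji. The bound on the weight in Theorem \ref{measures} is optimal, since $P(D^{\omega_1})$ is an absolute retract \cite{DH76}, and hence dyadic.
\end{remark}

\section{Continuous functions on hyperspaces}

Both $P(D^{\omega_2})$ and $\exp D^{\omega_2}$ are rich, so another obstruction is needed to distinguish their function spaces. It comes from the fact that a closed set can encode a linear order on the coordinates.

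\begin{theorem}
\label{hyperspace}
Let $K$ be a compact space that maps continuously onto $I^{\omega_2}$. Then $C(\exp K)$ does not embed into $C(P(D^\Gamma))$ for any set $\Gamma$.
\end{theorem}

\subsection{Sampling and random comparisons}

We need two auxiliary facts. The first is a version of Bernstein's approximation theorem. Define the continuous map $e_N\colon(D^\Gamma)^N\to P(D^\Gamma)$ by $e_N(z_1,\dots,z_N)=\frac1N\sum_i\delta_{z_i}$.

\begin{lemma}
\label{sampling}
For every $g\in C(P(D^\Gamma))$, the integrals $\int g\circ e_N\,d\mu^{\otimes N}$ converge to $g(\mu)$ uniformly in $\mu\in P(D^\Gamma)$.
\end{lemma}
\begin{proof}
If $O\subset D^\Gamma$ is clopen, then under $\mu^{\otimes N}$ the mass which $e_N$ gives to $O$ has mean $\mu(O)$ and variance at most $1/N$. So for $g(\mu)=\mu(O_1)\cdots\mu(O_q)$, with all $O_j$ clopen, the error is at most $q/\sqrt N$. These functions span a dense subspace by the Stone--Weierstrass theorem. The integrals are linear in $g$ and bounded by $\|g\|$, and the lemma follows.
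\end{proof}

The second fact is a form of the discrepancy bound for the greater-than function (see \cite{Vio15,BW16}). Its derivation from Hilbert's inequality is the one familiar from the main triangle projection \cite{KP70}.

\begin{lemma}
\label{comparisons}
For every $k\in\NN$ and $\eta>0$ there are $n\in\NN$ and a random pair $(i,j)\in[n]^k\times[n]^k$, with $i_l\neq j_l$ for all $l$, such that the vector $\sigma(i,j)=(\sgn(j_l-i_l))_{l\in[k]}$ satisfies
$$\big|\PP\big(i\in A,\ j\in B,\ \sigma(i,j)=\tau\big)-2^{-k}\,\PP(i\in A,\ j\in B)\big|\leq\eta$$
for all $A,B\subset[n]^k$ and $\tau\in\{-1,1\}^k$.
\end{lemma}
\begin{proof}
Put $W_n=\sum1/|p-q|$, the sum being taken over all pairs of distinct $p,q\in[n]$. Since $W_n/n\to\infty$, we can fix $n$ with $\pi n/W_n\leq\eta$. Let the pairs $(i_l,j_l)$, $l\in[k]$, be independent, each taking the value $(p,q)$, $p\neq q$, with probability $1/(W_n|p-q|)$. Hilbert's inequality \cite[Section 8.12]{HLP52} states that
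$$\Big|\sum_{p\neq q}\frac{u(p)v(q)}{q-p}\Big|\leq\pi\|u\|_2\|v\|_2.$$
Consequently,
\begin{equation}
\label{hilbert}
\big|\EE\,u(i_l)v(j_l)\sgn(j_l-i_l)\big|\leq\eta\qquad\text{for all }u,v\colon[n]\to[-1,1].
\end{equation}
The indicator of the event $\sigma(i,j)=\tau$ equals $2^{-k}\prod_l(1+\tau_l\sgn(j_l-i_l))$. Multiply it by $1_A(i)1_B(j)$, expand the product, and take expectations. The constant term gives $2^{-k}\PP(i\in A,\ j\in B)$. Any other term contains some factor $\sgn(j_l-i_l)$. Conditioning on all pairs except the $l$-th and applying \eqref{hilbert}, we see that this term contributes at most $2^{-k}\eta$ in absolute value.
\end{proof}

\subsection{Orders encoded by closed sets}

Let $\pi_a\colon K\to I$, $a\in\omega_2$, be the coordinates of a continuous surjection of $K$ onto $I^{\omega_2}$. For $H\in\exp K$ and $a,b\in\omega_2$, put
$$\rho_H(a,b)=\max_{x\in H}\big(\pi_a(x)-\pi_b(x)\big),\qquad u_{a,b}(H)=\psi\big(\rho_H(a,b)\big)\,\psi\big(1-\rho_H(b,a)\big).$$
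The functions $u_{a,b}\colon\exp K\to[0,1]$ are continuous.

\begin{lemma}
\label{orders}
The following statements hold.
\begin{itemize}
\item[(1)] $u_{a,b}\,u_{b,c}\,u_{c,d}\,u_{d,a}=0$ for all $a,b,c,d\in\omega_2$.
\item[(2)] For every non-empty finite $Y\subset\omega_2$ and every $v\colon Y\to\RR$, there is $H\in\exp K$ such that $u_{a,b}(H)=1$ whenever $v(a)<v(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
If the product in (1) were positive at $H$, we would have
$$4/5<\rho_H(b,a)\leq\rho_H(b,c)+\rho_H(c,d)+\rho_H(d,a)<3/5.$$
For (2), choose for every $t\in v(Y)$ a point $x_t\in K$ such that, for $a\in Y$, the value $\pi_a(x_t)$ is $1$ if $v(a)\geq t$ and $0$ otherwise. Let $H$ be the set of these points. If $v(a)<v(b)$, then $\rho_H(a,b)\leq0$ and $\rho_H(b,a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperspace}]
Assume that $T\colon C(\exp K)\to C(P(D^\Gamma))$ is linear and that $\|f\|\leq\|Tf\|\leq M\|f\|$ for all $f$. Fix $k$ with $M(3/4)^{k/2}\leq1/5$, and let $\Sigma=\{-1,1\}^k$. Choose distinct elements $a(\alpha,l)$ and $b(\beta,l)$ of $\omega_2$, where $\alpha<\omega_1$, $\beta<\omega_2$ and $l\in[k]$. For $\sigma\in\Sigma$, define
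$$f^\sigma_{\alpha\beta}=\prod_{l\colon\sigma_l=1}u_{a(\alpha,l),b(\beta,l)}\prod_{l\colon\sigma_l=-1}u_{b(\beta,l),a(\alpha,l)}.$$

\emph{Step 1: reduction to a Cantor cube.} By Lemmas \ref{sampling} and \ref{colouring}, there are $N\in\NN$ and a large set $E$ such that the error in Lemma \ref{sampling} is at most $1/5$ for all the functions $Tf^\sigma_{\alpha\beta}$ with $\sigma\in\Sigma$ and $(\alpha,\beta)\in E$. Define
$$S\colon C(\exp K)\to C(D^{\Gamma\times[N]}),\qquad Sf=(Tf)\circ e_N.$$
Then $\|S\|\leq M$, and every convex combination $h$ of the functions $f^\sigma_{\alpha\beta}$ with $(\alpha,\beta)\in E$ satisfies
\begin{equation}
\label{almostnorming}
\|Sh\|\geq\|Th\|-1/5\geq\|h\|-1/5.
\end{equation}
After shrinking $E$ by Lemma \ref{approximation}, we have a coordinate system of some length $s$ and functions $F^\sigma$ on $D^s$ with
\begin{equation}
\label{model2}
\big|Sf^\sigma_{\alpha\beta}(z)-F^\sigma(z[\alpha,\beta])\big|\leq1/5
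\end{equation}
for all $z$, $\sigma$ and $(\alpha,\beta)\in E$. Fix a type by Lemma \ref{grids}, and put
$$G^\sigma(r,x,y)=\max_w|F^\sigma(r,x,y,w)|,\qquad c=\max_{\sigma\in\Sigma}\|F^\sigma\|_\infty.$$

\emph{Step 2: the average of the functions $G^\sigma$ is small.} We claim that
\begin{equation}
\label{smallaverage}
2^{-k}\sum_{\sigma\in\Sigma}G^\sigma(r,x,y)\leq2/5\qquad\text{for all }r,x,y.
\end{equation}
Let $t\in\NN$, and take a grid with rows indexed by $[t]$ and columns indexed by the functions $j\colon[t]\to\Sigma$. Write $f_{ij}=f^{j(i)}_{ij}$. In this step all averages over rows and columns are uniform.

Fix $H\in\exp K$ and two rows $i\neq i'$, and consider the columns $j$ with $f_{ij}(H)f_{i'j}(H)>0$. For a given $l$, the pair $(j(i)_l,j(i')_l)$ cannot equal $(1,-1)$ for one such column $j$ and $(-1,1)$ for another one $j'$. Otherwise the cycle $a(i,l),\,b(j,l),\,a(i',l),\,b(j',l)$ would contradict Lemma \ref{orders}(1). So for each $l$ one of the four values of this pair is excluded, and the proportion of such columns is at most $(3/4)^k$. By the Cauchy--Schwarz inequality,
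\begin{equation}
\label{cs}
\big(\EE_{i,j}f_{ij}(H)\big)^2\leq\EE_{i,i'}\EE_j\,f_{ij}(H)f_{i'j}(H)\leq\frac1t+\Big(\frac34\Big)^k.
\end{equation}

Given $r,x,y$, choose $w^\sigma$ and signs $\theta_\sigma$ with $\theta_\sigma F^\sigma(r,x,y,w^\sigma)=G^\sigma(r,x,y)$. By Lemma \ref{gluing}, there is $z$ with $z[i,j]=(r,x,y,w^{j(i)})$ for all $i$ and $j$. For the function $g=\EE_{i,j}\theta_{j(i)}f_{ij}$, the estimates \eqref{model2} and \eqref{cs} give
$$2^{-k}\sum_{\sigma\in\Sigma}G^\sigma(r,x,y)-\frac15\leq Sg(z)\leq M\Big(\frac1t+\Big(\frac34\Big)^k\Big)^{1/2}.$$
Letting $t\to\infty$ proves \eqref{smallaverage}.

\emph{Step 3: a function of norm one with a small image.} Choose $\eta>0$ with $2^{k+s}c\,\eta<1/5$, and let $n$ and the random pair $(i,j)$ be given by Lemma \ref{comparisons}. Take a grid whose rows and columns are both indexed by $[n]^k$, and set
$$h=\EE\,f^{\sigma(i,j)}_{ij}.$$
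Apply Lemma \ref{orders}(2) with $v(a(i,l))=i_l$ and $v(b(j,l))=j_l$. At the resulting set $H$, every function occurring in $h$ equals $1$. Hence $\|h\|=1$, and $\|Sh\|\geq4/5$ by \eqref{almostnorming}.

Now let $z\in D^{\Gamma\times[N]}$ be arbitrary, and write $z[i,j]=(r,x_i,y_j,w_{ij})$. The pair $(x_i,y_j)$ takes at most $2^s$ values $(x,y)$. For each of them, apply Lemma \ref{comparisons} to the sets $\{i\colon x_i=x\}$ and $\{j\colon y_j=y\}$. Together with \eqref{model2} and \eqref{smallaverage}, this yields
\begin{align*}
|Sh(z)|&\leq\frac15+\EE\,G^{\sigma(i,j)}(r,x_i,y_j)\\
&\leq\frac15+\EE\Big(2^{-k}\sum_{\tau\in\Sigma}G^\tau(r,x_i,y_j)\Big)+2^{k+s}c\,\eta<\frac45.
\end{align*}
Since $Sh$ attains its norm, we have reached a contradiction.
\end{proof}

\begin{remark}
In particular, $\exp D^{\omega_2}$ is not a continuous image of $P(L)$ for any dyadic $L$. Also, $C(D^\Gamma)$ embeds into $C(P(D^\Gamma))$, so Theorem \ref{hyperspace} contains Shapiro's theorem that $\exp D^{\omega_2}$ is not dyadic.
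\end{remark}

\section{A Milutin space which is not almost Dugundji}

In this section $K=\exp_2D^\kappa$. Let $\varphi\colon D^\kappa\times D^\kappa\to K$ be the map $\varphi(\xi,\eta)=\{\xi,\eta\}$. The regular operator $ug(\{\xi,\eta\})=\frac12(g(\xi,\eta)+g(\eta,\xi))$ shows that $K$ is Milutin. Thus $C(K)$ does embed into $C(D^\kappa)$. We are going to see that an embedding cannot be obtained by extending functions. Note that $K$ is zero-dimensional, so it is homeomorphic to a subset of a Cantor cube.

\begin{theorem}
\label{milutin}
Let $\kappa\geq\omega_2$, and let $K=\exp_2D^\kappa$ be topologically embedded in $D^\Gamma$. Then there is no bounded linear extension operator from $C(K)$ into $C(D^\Gamma)$. Hence $K$ is a Milutin space which is not almost Dugundji.
\end{theorem}
\begin{proof}
Choose distinct elements $a_\alpha$ ($\alpha<\omega_1$) and $b_\beta$ ($\beta<\omega_2$) of $\kappa$, and define $f_{\alpha\beta}\in C(K)$ by
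$$f_{\alpha\beta}(\{\xi,\eta\})=\big(\xi(a_\alpha)-\eta(a_\alpha)\big)\big(\xi(b_\beta)-\eta(b_\beta)\big).$$
Writing $\chi$ for characteristic functions, consider the points of $K$
$$H^+_{\alpha\beta}=\{0,\chi_{\{a_\alpha,b_\beta\}}\},\qquad H^-_{\alpha\beta}=\{\chi_{\{a_\alpha\}},\chi_{\{b_\beta\}}\}.$$
They satisfy $f_{\alpha\beta}(H^\pm_{\alpha\beta})=\pm1$.

For $\gamma\in\Gamma$, the $\gamma$-th coordinate of $\varphi(\xi,\eta)\in D^\Gamma$ is a continuous $D$-valued function of $(\xi,\eta)$. So it depends only on the restrictions of $\xi$ and $\eta$ to a finite set $\Lambda(\gamma)\subset\kappa$. The unordered pairs $H^+_{\alpha\beta}$ and $H^-_{\alpha\beta}$ become equal when either of the coordinates $a_\alpha$, $b_\beta$ is deleted. Therefore
\begin{equation}
\label{both}
H^+_{\alpha\beta}(\gamma)\neq H^-_{\alpha\beta}(\gamma)\quad\Longrightarrow\quad a_\alpha,b_\beta\in\Lambda(\gamma).
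\end{equation}

Suppose that $T$ is a bounded linear extension operator. Lemma \ref{approximation} gives a large set $E$, a coordinate system of length $s$ and a function $F$ such that $|Tf_{\alpha\beta}(z)-F(z[\alpha,\beta])|\leq1/4$ for all $z\in D^\Gamma$ and $(\alpha,\beta)\in E$. By Lemma \ref{colouring}, we may assume that the two tuples $t^\pm=H^\pm_{\alpha\beta}[\alpha,\beta]$ and the cardinalities of the sets $\Lambda(\gamma_p(\alpha,\beta))$ do not depend on $(\alpha,\beta)\in E$. Since $Tf_{\alpha\beta}$ extends $f_{\alpha\beta}$, we have $F(t^+)\geq3/4$ and $F(t^-)\leq-3/4$.

Fix a type $(U,V)$ by Lemma \ref{grids}. We claim that $t^+$ and $t^-$ differ only in positions belonging to $U\cap V$. Suppose that $t^+_p\neq t^-_p$ and $p\notin V$. Along a row $\alpha$ of a grid, the coordinate $\gamma=\gamma_p(\alpha,\beta)$ is constant, and by \eqref{both} the set $\Lambda(\gamma)$ contains $b_\beta$ for every column $\beta$. This is impossible if the grid has enough columns. The case $p\notin U$ is symmetric. So we can write $t^\pm=(r,x,y,w^\pm)$.

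Let $n$ be a power of $2$, and let $(\theta_{ij})$ be an $n\times n$ Hadamard matrix. Its entries are signs, and its norm on $\ell_2^n$ is $\sqrt n$. Take a grid with $n$ rows and $n$ columns, and put $h=\sum_{i,j}\theta_{ij}f_{ij}$. Each value of $h$ has the form $\sum_{i,j}\theta_{ij}u_iv_j$ with $|u_i|,|v_j|\leq1$, so $\|h\|\leq n^{3/2}$. By Lemma \ref{gluing}, there is $z\in D^\Gamma$ such that $z[i,j]$ equals $t^+$ when $\theta_{ij}=1$ and $t^-$ when $\theta_{ij}=-1$. Then $Th(z)\geq n^2(3/4-1/4)$. Thus $\|T\|\geq\sqrt n/2$ for arbitrarily large $n$, which is absurd.
\end{proof}

\begin{remark}
No example of smaller weight exists, since Milutin spaces of weight at most $\omega_1$ are Dugundji \cite{DH76}.
\end{remark}

\section{Linear and Lipschitz classification}

We can now compare the three spaces of question (A) in every weight. Two Banach spaces are \emph{Lipschitz isomorphic} if there is a bijection between them which is Lipschitz together with its inverse.

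\begin{theorem}
\label{classification}
Let $\kappa$ be an infinite cardinal. The Banach spaces
$$C(D^\kappa),\qquad C(P(D^\kappa)),\qquad C(\exp D^\kappa)$$
are Lipschitz isomorphic. They are linearly isomorphic if $\kappa\leq\omega_1$, and no two of them are linearly isomorphic if $\kappa\geq\omega_2$.
\end{theorem}

The positive statements follow from Pe{\l}czy\'nski's decomposition method and three known results:
\begin{itemize}
\item[(i)] $C(I^\kappa)$ is isomorphic to $C(D^\kappa)$ \cite{Pel68}.
\item[(ii)] The spaces $P(D^\kappa)$ and $\exp D^\kappa$ are openly generated, because the functors $P$ and $\exp$ preserve inverse limits and open surjections (see \cite{Shc81}, and \cite{DE72} for the openness in the case of $P$). For $\kappa\leq\omega_1$ they are Dugundji \cite{DH76,Sir68}.
\item[(iii)] If $K$ is openly generated and $L\supset K$ is compact, then there is an order preserving map $u\colon C(K)\to C(L)$, in general nonlinear, such that $u(0)=0$, $u(f)|_K=f$ and $u(f+c)=u(f)+c$ for all $f\in C(K)$ and $c\in\RR$. This is a theorem of Valov \cite{Val11}, which rests on Ivanov's work on superextensions.
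\end{itemize}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\kappa\geq\omega_2$. By Theorem \ref{measures}, $C(P(D^\kappa))$ does not embed into $C(D^\kappa)$. The cube $D^\kappa$ maps onto $I^{\omega_2}$, so by Theorem \ref{hyperspace} the space $C(\exp D^\kappa)$ embeds neither into $C(P(D^\kappa))$ nor into its subspace $C(D^\kappa)$. This proves the negative statement.

Now let $\kappa$ be any infinite cardinal, and let $K$ be $P(D^\kappa)$ or $\exp D^\kappa$. Put $X=C(D^\kappa)$ and $Y=C(K)$. We write $\simeq$ for linear isomorphism and $\sim$ for Lipschitz isomorphism. As $D^\kappa$ is homeomorphic to $D^\kappa\times[0,\omega]$, we have $X\simeq X\oplus c_0(X)\simeq c_0(X)$, and in particular $X\simeq X\oplus X$.

The cube $D^\kappa$ sits in $K$ as the set of Dirac measures or of singletons, and it has a regular extension operator there. For $P(D^\kappa)$ this operator is given by integration. For $\exp D^\kappa$ it is induced by the retraction which sends a closed set to its coordinatewise maximum. Hence $Y\simeq X\oplus W$ for some $W$, and so
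$$Y\simeq X\oplus X\oplus W\simeq X\oplus Y.$$

Since $K$ has weight $\kappa$, we may assume that $K\subset I^\kappa$. Let $u\colon Y\to C(I^\kappa)$ be as in (iii). Applying $u$ to the inequality $f\leq g+\|f-g\|$ shows that $u$ is $1$-Lipschitz. Put $Z=\{g\in C(I^\kappa)\colon g|_K=0\}$. The map $(f,g)\mapsto u(f)+g$ is a Lipschitz isomorphism of $Y\oplus Z$ onto $C(I^\kappa)$, with inverse $h\mapsto(h|_K,\,h-u(h|_K))$. By (i), we get $X\sim Y\oplus Z$. This isomorphism fixes the origin, so it can be applied coordinatewise in $c_0$-sums. Therefore
$$X\simeq c_0(X)\sim c_0(Y\oplus Z)\simeq Y\oplus c_0(Y\oplus Z)\sim Y\oplus X\simeq Y.$$
If $\kappa\leq\omega_1$, then by (ii) we can take $u$ to be a regular linear extension operator, and all the maps in this chain are linear.
\end{proof}

\begin{remark}
Lipschitz isomorphic Banach spaces that are not linearly isomorphic have been known since the work of Aharoni and Lindenstrauss \cite{AL78}. In Theorem \ref{classification} the linear difference does not show in any subspace of density $\omega_1$. Indeed, let $\kappa\geq\omega_2$ and let $F$ be $P$ or $\exp$. Any $\omega_1$ continuous functions on $F(D^\kappa)$ factor through the retract $F(D^S)$ for some $S\subset\kappa$ of size $\omega_1$. So they lie in a $1$-complemented subspace isomorphic to $C(D^{\omega_1})$.
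\end{remark}

\begin{remark}
For $\kappa\geq\omega_2$, the results above decide five of the six possible embeddings among the three spaces. We do not know whether $C(P(D^\kappa))$ embeds into $C(\exp D^\kappa)$.
\end{remark}

\end{document}
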